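\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\TT{\mathbb{T}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cS{\mathcal{S}}
\newcommand\al\alpha
\newcommand\be\beta
\newcommand\ga\gamma
\newcommand\de\delta
\newcommand\la\lambda
\newcommand\si\sigma
\newcommand\lan{\langle}
\newcommand\ran{\rangle}
\newcommand\ts{\tilde s}

\begin{document}

\title{Positive definite orthogonality of nonsymmetric
Macdonald-Koornwinder polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all complex parameter values for which the nonsymmetric
Koornwinder polynomials in $n$ variables, viewed as vector-valued symmetric
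polynomials, are orthogonal with respect to a positive matrix-valued measure.
The measure is then unique up to a constant factor. It is the product of an
explicit polynomial matrix and the orthogonality measure of the symmetric
polynomials. In the classical parameter range we write the inner product as a
sum of squares integrated over the torus. The corresponding results are
also proved for the nonsymmetric Macdonald polynomials of every reduced
irreducible root system.
\end{abstract}

\section{Introduction}
For suitable parameters the symmetric Macdonald and Koornwinder polynomials
have a positive orthogonality weight on a compact torus. The orthogonality of
their nonsymmetric counterparts is less satisfactory. The usual weight is
complex-valued, and the usual pairing couples a polynomial with one in which
$q$ and all other parameters have been inverted, see \cite{Mac}, \cite{St}.

In rank one, Koornwinder and Bouzeffour \cite[Proposition 5.1]{KB} obtained a
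positive definite inner product by splitting a nonsymmetric Askey-Wilson
polynomial into two symmetric components. Their sufficient condition consists
of $ab<0$ and Favard's conditions for two families of Askey-Wilson polynomials.
This approach was continued, still in rank one, in \cite{Lee}, \cite{KM} and
\cite{HS}. For general root systems and formal parameters, Schl\"osser
\cite{Sch} expressed the usual pairing by means of a matrix weight. For reduced
root systems Cherednik has a bilinear form in which the parameters are not
inverted. Its sign can be found from the norm formulas, see \cite{Ch}, and its
analytic continuation is studied by Cherednik and Hicks \cite{CH}. Dunkl
\cite{Du} gave the region of positivity of a related form in type $A$.

Here we settle the question of positivity in every rank. We start with the
nonsymmetric Koornwinder polynomials, with arbitrary nonzero complex parameters
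$a,b,c,d,t$. We allow any inner product in which the polynomials are orthogonal
and multiplication by real symmetric polynomials is self-adjoint. The second
property holds automatically for an inner product given by a matrix-valued
measure. No shape of the inner product and no genericity of the parameters is
assumed. Theorem \ref{main} gives explicit inequalities which are necessary and
sufficient for the existence of such an inner product, and it shows that the
inner product is unique up to a constant factor.

Our second subject is the measure. In the whole region of positivity it is an
explicit polynomial matrix times a positive scalar measure (Theorem
\ref{measure}). In the classical range, the inner product is an average of
Koornwinder's $L^2$ inner product over the finite Hecke algebra (Theorem
\ref{torus}), so its positivity is visible. The authors of \cite{KB} doubted
that their result could be seen from a positive scalar weight. Proposition
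\ref{scalar} shows that such a weight on the torus exists only in a trivial
case. The exposition begins with the case of one variable, and it ends with
the reduced root systems (Theorem \ref{reduced}).

We do not compute the scalar measure outside the classical range. For a part of
our region it was found by Stokman \cite{St2}. Neither do we consider forms
which are only semidefinite, such as those of $q$-Racah type.

\bigskip\noindent
{\bf Conventions}\quad
We fix $0<q<1$ and put $(a;q)_m:=\prod_{j=0}^{m-1}(1-aq^j)$, with the usual
abbreviation for products of such symbols. The value of a Laurent polynomial
$f$ at $z$ is $f[z]$. We obtain $\bar f$ by conjugating the coefficients of
$f$, and we call $f$ {\em real} if $\bar f=f$. For a linear operator $A$ we
define $\bar A$ by $\bar A\bar f=\overline{Af}$. An {\em inner product} is a
positive definite hermitian form, linear in its first argument. The unit circle
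is denoted by $\TT$.

\section{The Askey-Wilson case}
\label{rankone}
Put $v[z]:=z^{-1}(1-az)(1-bz)$ and let $ab\ne1$. A Laurent polynomial in one
variable is uniquely of the form $f=f_1+vf_2$ with $f_1,f_2$ symmetric, and the
Hecke operator $T_1$ acts by $T_1f=-abf_1-vf_2$. Let $\mu_{a,b,c,d}$ be the
Askey-Wilson measure of total mass 1. The inner product of \cite{KB} is
\begin{equation}
\lan f,g\ran=\int f_1\bar g_1\,d\mu_{a,b,c,d}
+C\int f_2\bar g_2\,d\mu_{qa,qb,c,d},
\label{KBform}
\end{equation}
where
\[
C=-ab\,\frac{(1-ab)(1-qab)(1-ac)(1-ad)(1-bc)(1-bd)}{(1-abcd)(1-qabcd)}\,.
\]
Suppose that $a,b,c+d,cd$ are real, that $ab<0$, and that $a,b,c,d$ lie in the
open unit disk. Then both measures live on $\TT$, and the Askey-Wilson integral
gives $C\,d\mu_{qa,qb,c,d}=-ab\,|v|^2\,d\mu_{a,b,c,d}$. So $\lan f,f\ran$ is the
integral with respect to $\mu_{a,b,c,d}$ of
\begin{equation}
|f_1|^2-ab\,|vf_2|^2=\frac{|f|^2-ab\,|T_1^{-1}f|^2}{1-(ab)^{-1}}\,.
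\label{twosquares}
\end{equation}
The right-hand side does not refer to the splitting of $f$. It is this
expression which will extend to several variables.

\section{Nonsymmetric Koornwinder polynomials}
\label{prelim}
The facts in this section are due to Noumi \cite{No}, Sahi
\cite[\S\S2--6]{Sa} and Stokman \cite[\S\S2--4]{St}. We have rescaled their
operators in order to avoid square roots. The operator identities are Laurent
polynomial in the parameters. Hence they hold for all
$a,b,c,d,t\in\CC\setminus\{0\}$, which is our only standing assumption.
If $n=1$ then we put $t:=1$. We abbreviate
\[
\si:=abcd.
\]

Let $\cA:=\CC[z_1^{\pm1},\ldots,z_n^{\pm1}]$, with field of fractions $K$.
Consider the substitutions
\[
s_0\colon z_1\mapsto qz_1^{-1},\qquad
s_i\colon z_i\leftrightarrow z_{i+1}\quad(0<i<n),\qquad
s_n\colon z_n\mapsto z_n^{-1}.
\]
They generate an affine Weyl group, with length function $l$ and Bruhat order
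$\le$. Its elements are linearly independent over $K$, and it contains the
shifts $\tau_i\colon z_i\mapsto qz_i$. The finite group $W$ generated by
$s_1,\ldots,s_n$ has the central longest element $w_0\colon z\mapsto z^{-1}$.
Elements of $\cA^W$ are called {\em symmetric}.

Put $t_0:=-q^{-1}cd$, $t_i:=t$ ($0<i<n$), $t_n:=-ab$, and
\begin{gather}
T_i:=t_i+\phi_i\,(s_i-1),\label{Ti}\\
\phi_0:=\frac{(1-c/z_1)(1-d/z_1)}{1-q/z_1^2},\qquad
\phi_i:=\frac{1-tz_i/z_{i+1}}{1-z_i/z_{i+1}},\qquad
\phi_n:=\frac{(1-az_n)(1-bz_n)}{1-z_n^2}.\nonumber
\end{gather}
The $T_i$ act on $\cA$ and satisfy the braid relations and
$(T_i-t_i)(T_i+1)=0$. Let $T_w$ and $t_w$ be the products of the $T_i$ and of
the $t_i$ along a reduced expression of $w$. Then
\begin{equation}
T_w=\sum_{v\le w}\chi_{w,v}\,v\qquad(\chi_{w,v}\in K,\ \chi_{w,w}\ne0).
\label{bruhat}
\end{equation}
The exponents in $T_iz^\mu$ lie on the segment from $\mu$ to the exponent of
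$s_iz^\mu$. Hence the $T_i^{\pm1}$ preserve the span $\cA_N$ of the $z^\mu$
with Euclidean norm $\|\mu\|\le N$.

Let $Z_i$ be multiplication by $z_i$, so that $Z_{i+1}=t^{-1}T_iZ_iT_i$. Define
\begin{equation}
R:=t^{1-n}\,T_1\cdots T_{n-1}T_nT_{n-1}\cdots T_1,\quad
U:=RZ_1,\quad Y_1:=RT_0,\quad Y_{i+1}:=t\,T_i^{-1}Y_iT_i^{-1}.
\label{RUY}
\end{equation}
The $Y_i$ commute. If $\mu_1>\cdots>\mu_n>0$ and
$\tau=\tau_1^{\mu_1}\cdots\tau_n^{\mu_n}$, then $Y^\mu$ is a nonzero multiple
of $T_\tau$, and
\begin{equation}
l(\tau w)=l(\tau)+l(w),\qquad l(w\tau)=l(\tau)-l(w)\qquad(w\in W).
\label{length}
\end{equation}
The operator $t^{n-1}\sum_i(Y_i+q^{-1}\si Y_i^{-1})$ preserves $\cA^W$. Up to
an additive constant it acts there as Koornwinder's operator
\begin{gather}
L:=\sum_{i=1}^n\big(\Phi_i[z](\tau_i-1)+\Phi_i[z^{-1}](\tau_i^{-1}-1)\big),
\label{L}\\
\Phi_i[z]:=\frac{(1-az_i)(1-bz_i)(1-cz_i)(1-dz_i)}{(1-z_i^2)(1-qz_i^2)}
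\prod_{j\ne i}\frac{(1-tz_iz_j)(1-tz_i/z_j)}{(1-z_iz_j)(1-z_i/z_j)}\,.\nonumber
\end{gather}

For $\la,\mu\in\ZZ^n$ write $\mu\le\la$ if
$\mu_1+\cdots+\mu_j\le\la_1+\cdots+\la_j$ for all $j$. Let $\la^+$ be the
partition in $W\la$. Write $\mu\prec\la$ if $\mu^+<\la^+$, or if $\mu^+=\la^+$
and $\mu<\la$. In that case $\mu$ lies in the convex hull of $W\la$.
List the indices $1,\ldots,n$ by decreasing $|\la_i|$. In a tie, first take the
nonnegative entries from left to right and then the negative entries from right
to left. Let $r_i$ be the number of indices listed after $i$. Then
\begin{equation}
Y_iz^\la\in y_i(\la)z^\la+\sum_{\mu\prec\la}\CC z^\mu,\qquad
y_i(\la):=\begin{cases}\si q^{\la_i-1}t^{r_i}&(\la_i\ge0),\\
q^{\la_i}t^{-r_i}&(\la_i<0).\end{cases}
\label{triang}
\end{equation}
The map $\la\mapsto y(\la)$ has finite fibres, so the joint eigenspaces of the
$Y_i$ have finite dimension. If this map is injective, then there are unique
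joint eigenfunctions $E_\la\in z^\la+\sum_{\mu\prec\la}\CC z^\mu$. These are
the {\em nonsymmetric Koornwinder polynomials}. For generic parameters the span
of the $E_\la$ with $\la\ne0$ is stable under $T_0,\ldots,T_n$
\cite[Corollary 6.4]{Sa}.

Next put $G_0:=U$ and $G_i:=T_i$ ($1\le i\le n$). Then
\[
(G_i-g_i^+)(G_i-g_i^-)=0,\qquad
(g_0^+,g_0^-):=(-a,-b),\quad (g_i^+,g_i^-):=(t_i,-1)\quad(i\ge1).
\]
Let $\ts_i$ ($0<i<n$) act on $\la\in\ZZ^n$ and on $y\in(\CC\setminus\{0\})^n$
by interchanging the entries $i$ and $i+1$. Let
\[
\ts_0\colon\ \la_1\mapsto-1-\la_1,\ \ y_1\mapsto\si/(q^2y_1),\qquad\quad
\ts_n\colon\ \la_n\mapsto-\la_n,\ \ y_n\mapsto\si/(qy_n).
\]
Sahi's duality transforms the commutation relations between the $T_i$ and the
multiplication operators into
\begin{equation}
p(Y)\,G_i-G_i\,(p\circ\ts_i)(Y)=\big(u_i\,(p-p\circ\ts_i)\big)(Y)
\qquad(0\le i\le n).
\label{cross}
\end{equation}
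Here $p$ is any Laurent polynomial in $y$, and
\[
u_0=\frac{q^{-1}ab(c+d)-(a+b)y_1}{y_1-\si/(q^2y_1)},\qquad
u_i=\frac{(t-1)y_i}{y_i-y_{i+1}},\qquad
u_n=\frac{ab+q^{-1}\si-(1+ab)y_n}{y_n-\si/(qy_n)}.
\]
Direct computation gives
\begin{equation}
g_i^+-u_i=A_i/C_i,\qquad u_i-g_i^-=B_i/C_i,
\label{ABC}
\end{equation}
with the following Laurent polynomials in $y$:
\begin{equation}
\begin{array}{c|c|c|c|c}
 &x&A_i&B_i&C_i\\ \hline
i=0&qy_1/\si&-a(1-bcx)(1-bdx)&b(1-acx)(1-adx)&1-\si x^2\\
0<i<n&y_i/y_{i+1}&t-x&1-tx&1-x\\
i=n&y_n/\si&-ab(1-qx)(1-cdx)&(1-qabx)(1-\si x)&1-q\si x^2
\end{array}
\label{table}
\end{equation}
Since $u_i+u_i\circ\ts_i=g_i^++g_i^-$, the substitution $\ts_i$ interchanges
$A_i$ and $B_i$ up to a common monomial factor.

Call $(\la,i)$ a {\em step} if $\ts_i\la\ne\la$. Any two points of $\ZZ^n$ are
joined by a chain of steps. From \eqref{triang} we have
\begin{equation}
y(\ts_i\la)=\ts_iy(\la)\quad\mbox{if $\ts_i\la\ne\la$},\qquad\quad
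A_i(y(\la))=0\quad\mbox{if $\ts_i\la=\la$}.
\label{steps}
\end{equation}

\section{Invariant forms}
\label{forms}
We call a linear functional $I$ on $\cA$ {\em invariant} if $I\circ T_i=t_iI$
for $i=0,\ldots,n$. Then $I\circ Y_i=y_i(0)I$.

\begin{lemma}
\label{functional}
For all parameter values there is a nonzero invariant functional. If
$y(\la)\ne y(0)$ for all $\la\ne0$, then there is exactly one with $I(1)=1$.
\end{lemma}
\begin{proof}
Let $V_N$ be the space of invariant functionals on $\cA_N$. For generic
parameters the coefficient of $E_0=1$ in the expansion in the $E_\la$ is such a
functional. Hence $\sum_i(T_i-t_i)\cA_N\ne\cA_N$. This says that certain minors
vanish, so it remains true for all parameters. Thus $V_N\ne0$.

Choose $N_0$ such that $y(\la)\ne y(0)$ for $\|\la\|>N_0$. For such $\la$,
formula \eqref{triang} expresses $I(z^\la)$ in terms of the $I(z^\mu)$ with
$\mu\prec\la$. So the restriction maps $V_{N+1}\to V_N$ are injective for
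$N\ge N_0$, and therefore bijective for large $N$. This proves the first
statement. For the second, take $N_0=0$.
\end{proof}

Let $I$ be invariant and put $\Omega:=t_{w_0}^{-1}T_{w_0}$. Following
Cherednik's construction for reduced root systems (see \cite{Ch}, \cite{CH}),
we consider the bilinear form
\begin{equation}
(f,g):=I(f\cdot\Omega^{-1}g)\qquad(f,g\in\cA).
\label{bilinear}
\end{equation}
Note that $(f,1)=I(f)$.

\begin{lemma}
\label{symmetric}
The form \eqref{bilinear} is symmetric. The operators $G_0,\ldots,G_n$,
$Y_1,\ldots,Y_n$ and the multiplications by elements of $\cA^W$ are symmetric
with respect to it.
\end{lemma}
\begin{proof}
By \eqref{Ti},
\begin{equation}
(T_if)\,g-f\,(T_ig)=(T_i-t_i)(f\cdot s_ig).
\label{leibniz}
\end{equation}
So $T_w$ has transpose $T_{w^{-1}}$ with respect to the form $I(fg)$. In
particular, $\Omega$ and $R$ are their own transposes, and \eqref{bilinear} is
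symmetric. If an operator has transpose $A'$ for $I(fg)$, then it has transpose
$\Omega A'\Omega^{-1}$ for \eqref{bilinear}. Since $\Omega$ commutes with
$T_1,\ldots,T_n$ and with $\cA^W$, these operators are symmetric.

Furthermore, $\Omega$ is a multiple of $RT_{w'}$, where $w'$ is the longest
element of the group generated by $s_2,\ldots,s_n$. Let $H$ be $T_0$ or $Z_1$.
Then $T_{w'}$ commutes with $H$, so
\[
\Omega\,HR\,\Omega^{-1}=(RHR^{-1})R=RH.
\]
Thus $Y_1$ and $U$ are symmetric, and by \eqref{RUY} so are the other $Y_i$.
\end{proof}

We call an inner product on $\cA$ {\em admissible} if
\begin{itemize}
\item[(i)] $\lan pf,g\ran=\lan f,\bar pg\ran$ for all $p\in\cA^W$ and
$f,g\in\cA$;
\item[(ii)] $\cA$ has an orthogonal basis of joint eigenfunctions of
$Y_1,\ldots,Y_n$.
\end{itemize}
This definition says nothing about the $T_i$. Nevertheless it forces the
inner product to come from \eqref{bilinear}.

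\begin{proposition}
\label{rigid}
Suppose that $\lan\,.\,,\,.\,\ran$ is admissible, and let $I$ be any nonzero
invariant functional. Then $t$, $a+b$, $ab$, $c+d$, $cd$ are real, and
$\lan f,g\ran$ is a constant multiple of $(f,\bar g)$. In particular, all $G_i$
and $Y_i$ are self-adjoint.
\end{proposition}
\begin{proof}
We first show that the eigenvalues are real. Arrange the $W$-orbit sums of
monomials in a sequence compatible with $\le$. Then $L$ and $\bar L$ are
triangular on $\cA^W$. By (ii), $L$ is diagonalizable with mutually orthogonal
eigenspaces. By (i), the map $p\mapsto\bar p$ is antiunitary on $\cA^W$, so
$\bar L$ has the same property. A normal triangular matrix is diagonal. Hence
the Gram-Schmidt basis diagonalizes both $L$ and $\bar L$, and
$L\bar L=\bar LL$ on $\cA^W$.

Distinct shifts restrict to distinct ring homomorphisms $\cA^W\to K$, which are
linearly independent over $K$. So we may compare the coefficients of
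$\tau_1^2$, and we get
$\Phi_1\cdot\tau_1\bar\Phi_1=\bar\Phi_1\cdot\tau_1\Phi_1$. Thus
$\bar\Phi_1/\Phi_1$ is invariant under $z_1\mapsto qz_1$. It tends to 1 as
$z_1\to0$, so it equals 1. Therefore
\[
(1-az_1)(1-bz_1)(1-cz_1)(1-dz_1)\prod_{j>1}(1-tz_1z_j)(1-tz_1/z_j)
\]
is real. If $n>1$, the coefficient of $z_1z_2$ shows that $t$ is real. Then the
product of the first four factors is real too. In particular, $\si$ and all
$y_i(\la)$ are real, and by (ii) the $Y_i$ are self-adjoint.

The joint eigenspaces have finite dimension, and they are mutually orthogonal
for both forms. Hence there is a linear operator $D\ne0$ on $\cA$ with
\[
(f,g)=\lan f,D\bar g\ran.
\]
By Lemma \ref{symmetric}, $D$ commutes with $\cA^W$ and $Y_iD=D\bar Y_i$. So
$D$ extends to a $K^W$-linear map on $K$. By Galois theory,
$D=\sum_{w\in W}\psi_w\,w$ with $\psi_w\in K$.

Take $\mu$ and $\tau$ as in \eqref{length}. By \eqref{bruhat}, $Y^\mu$ involves
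only elements $v\le\tau$, and the coefficient $\chi$ of $\tau$ is nonzero.
Since $s_i\tau<\tau$ for $i=1,\ldots,n$, the set $\{v:v\le\tau\}$ is stable
under left multiplication by $W$. Hence $D\bar Y^\mu$ also involves only
elements $v\le\tau$. Now let $w$ have maximal length subject to $\psi_w\ne0$.
Since $l(\tau w)=l(\tau)+l(w)$, the coefficient of $\tau w$ in $Y^\mu D$ is
$\chi\cdot\tau\psi_w\ne0$. It follows that $w=1$. So $D$ is multiplication by
$\psi:=D1\in\cA$.

The coefficients of $\tau$ now give $\chi\cdot\tau\psi=\bar\chi\,\psi$.
Multiplying this by its conjugate we find $\tau(\psi\bar\psi)=\psi\bar\psi$.
This holds for every choice of $\mu$, so $\psi\bar\psi$ is a nonzero constant.
Then $\psi$ is a multiple of a monomial, and the monomial must be 1. Thus $D$
is a scalar, which proves the proportionality of the two forms.

It also follows that $\bar Y_1=Y_1$. For symmetric $p$ we have
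\[
Y_1^{-1}p=q\si^{-1}t^{1-n}\big(p+\phi_0\,(s_0p-p)\big).
\]
So $\phi_0$ is real, that is, $c+d$ and $cd$ are real. Since
$(1-az)(1-bz)(1-cz)(1-dz)$ is real, $a+b$ and $ab$ are real as well. Hence
$\bar G_i=G_i$, and Lemma \ref{symmetric} gives the last statement.
\end{proof}

\section{Positive definiteness}
\label{positivity}
We need the values of the variable $x$ in \eqref{table} at $y(\la)$, where
$(\la,i)$ is a step. After replacing $\la$ by $\ts_i\la$ if necessary, we have
$\la_1\ge0$, $\la_i>\la_{i+1}$ or $\la_n>0$, respectively. By \eqref{triang},
for $i=0$ and for $i=n$ the values then lie in
\[
X:=\{q^mt^r: m\ge0,\ 0\le r\le n-1\}.
\]
For $0<i<n$ they are of the form
\begin{equation}
q^{m+1}t^j\quad(1\le j\le n-1)\qquad\mbox{or}\qquad
\si q^mt^j\quad(1\le j\le2n-3),
\label{values}
\end{equation}
with $m\ge0$. All exponents here are integers.

Each of these values occurs. Take $\la_1=m$, or $\la_n=m+1$, or
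$(\la_i,\la_{i+1})=(m+1,0)$, or $(\la_i,\la_{i+1})=(0,-m-1)$, and let every
other entry be either zero or large. In the first two cases $r$ is the number
of these zeros. In the last two cases, $r'$ zeros to the left of the pair and
$r''$ zeros to its right give $j=r'+1$ and $j=r'+2r''+1$, respectively.

\begin{theorem}
\label{main}
Let $n\ge1$ and $a,b,c,d,t\in\CC\setminus\{0\}$. There is an admissible inner
product on $\cA$ if and only if
\begin{equation}
a,\ b,\ c+d,\ cd,\ t\ \mbox{are real},\qquad ab<0,\qquad 0<t<q^{-1/n},
\label{cond1}
\end{equation}
and, for all $x\in X$,
\begin{equation}
cdx<1,\qquad(1-acx)(1-adx)>0,\qquad(1-bcx)(1-bdx)>0.
\label{cond2}
\end{equation}
In that case the $y(\la)$ are distinct and the $E_\la$ are real. Up to a
positive factor the only admissible inner product is
\begin{equation}
\lan f,g\ran=I(f\cdot\Omega^{-1}\bar g),
\label{ip}
\end{equation}
where $I$ is the invariant functional with $I(1)=1$, and
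$\lan E_\la,E_\mu\ran=0$ for $\la\ne\mu$.
\end{theorem}
\begin{proof}
Write $F_a(x):=(1-acx)(1-adx)$ and $F_b(x):=(1-bcx)(1-bdx)$. In both directions
we will use the identity
\begin{equation}
aF_b(x)-bF_a(x)=(a-b)(1-\si x^2).
\label{convex}
\end{equation}
If $a,b$ are real and of opposite sign, it exhibits $1-\si x^2$ as a convex
combination of $F_a(x)$ and $F_b(x)$.

\smallskip\noindent{\em Necessity.}
Suppose that there is an admissible inner product, so that Proposition
\ref{rigid} applies. We claim that for every step $(\la,i)$,
\begin{equation}
A_iB_i>0\quad\mbox{or}\quad A_i=B_i=0\qquad\mbox{at the point $y(\la)$}.
\label{alt}
\end{equation}
The claim is unchanged if $\la$ is replaced by $\ts_i\la$. So we may assume
that $\la_1\ge0$ if $i=0$, and that $\la\prec\ts_i\la$ if $i\ge1$. The $Y_j$
are simultaneously diagonalizable on the span of the $z^\mu$ with
$\mu\preceq\la$. Hence they have a joint eigenfunction
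$E\in z^\la+\sum_{\mu\prec\la}\CC z^\mu$, with eigenvalue $y(\la)$.

This $E$ is not an eigenfunction of $G_i$. For $i=0$ put $N:=\|\la\|$. Then
$E\in\cA_N$ and $z_1E\notin\cA_N$, so $UE=R(z_1E)\notin\cA_N$. For $i\ge1$ the
point $\ts_i\la$ is a vertex of the convex hull of $W\la$, and it is not an
exponent of $E$. Therefore $z^{\ts_i\la}$ has the same coefficient in $T_iE$ as
in $T_iz^\la$, namely $t_i\ne0$.

Normalize $E$ so that $\lan E,E\ran=1$, and put $h:=\lan G_iE,E\ran$. The
quadratic relation gives
\[
(g_i^+-h)(h-g_i^-)=\lan(G_i-h)E,(G_i-h)E\ran>0.
\]
In \eqref{cross} take $p=y_i$, or $p=y_1$ if $i=0$. Then $p-p\circ\ts_i$ is
$C_i$ times a nonzero multiple of a monomial. Apply both sides to $E$ and take
the inner product with $E$. By \eqref{ABC} the result is that
$A_i=(g_i^+-h)C_i$ and $B_i=(h-g_i^-)C_i$ at $y(\la)$. This proves \eqref{alt}.

Now we apply \eqref{alt} to the rows of \eqref{table}. If $n>1$, the middle row
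with $x=q^{m+1}t$ and $m$ large gives $t>0$. If $t>1$, this row says that none
of the numbers \eqref{values} lies in $[t^{-1},t]$. Taking $m=0$ and all $j$ we
obtain
\begin{equation}
q\notin[t^{-n},1],\qquad\si\notin[t^{2-2n},1]\qquad(t>1).
\label{gaps}
\end{equation}
So in all cases $0<t<q^{-1/n}$, and hence $0<qx<1$ for $x\in X$.

The last row with small $x$ gives $ab<0$. As $a+b$ is real, $a$ and $b$ are
real. The same row now shows that, for $x\in X$, the numbers $1-cdx$ and
$1-\si x$ have the same sign or both vanish. One of them exceeds 1, because
$cd$ and $\si$ have opposite signs. So both are positive. In particular
$\si<1$. Together with \eqref{gaps} this gives $\si x^2<1$ for all $x\in X$.

By the first row, $F_a(x)$ and $F_b(x)$ have the same sign or both vanish. By
\eqref{convex} they are positive. This proves \eqref{cond1} and \eqref{cond2}.

\smallskip\noindent{\em Sufficiency.}
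Assume \eqref{cond1} and \eqref{cond2}. By \eqref{convex} we have $\si x^2<1$
on $X$. Hence $\si xx'<1$ for all $x,x'\in X$, and in particular $\si x<1$.
It follows that every number $\xi$ in \eqref{values} satisfies
$t^{\pm1}\xi<1$. Inspection of \eqref{table} now gives
\begin{equation}
A_iB_i>0\quad\mbox{at $y(\la)$, for every step $(\la,i)$}.
\label{pos}
\end{equation}
At these points $C_i\ne0$, since $A_i+B_i=(g_i^+-g_i^-)C_i$.

Suppose that $y(\la)=y(\mu)$. By \eqref{steps} and \eqref{pos}, $\la$ and $\mu$
are fixed by the same $\ts_i$, and $y(\ts_i\la)=y(\ts_i\mu)$ for every $i$. So
we can apply the same reflections to both points until $\mu$ has become 0. The
image of $\la$ is then fixed by $\ts_1,\ldots,\ts_n$, so it is 0 too. Hence
$\la=\mu$. Thus the $E_\la$ exist, and so does $I$ with $I(1)=1$. They are real
by uniqueness. By Lemma \ref{symmetric}, $(E_\la,E_\mu)=0$ for $\la\ne\mu$.

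For a step $(\la,i)$ put $E':=\big(G_i-u_i(y(\la))\big)E_\la$. By \eqref{cross}
and \eqref{steps} we have $Y_jE'=y_j(\ts_i\la)E'$ for all $j$. So $E'$ is a
real multiple of $E_{\ts_i\la}$, and $(E',E_\la)=0$. The symmetry of $G_i$ and
its quadratic relation then yield
\[
(E',E')=\frac{A_iB_i}{C_i^2}(y(\la))\;(E_\la,E_\la).
\]
Starting from $(E_0,E_0)=1$, we conclude from \eqref{pos} that
$(E_\la,E_\la)>0$ for all $\la$. Hence \eqref{ip} is an inner product. It is
admissible by Lemma \ref{symmetric}, and unique by Proposition \ref{rigid}.
\end{proof}

For given parameters only finitely many of the inequalities \eqref{cond2} need
to be checked. If $c=\bar d$ is not real, the last two always hold, and $a,b$
may be arbitrary real numbers of opposite sign. For $n=1$ the sufficiency is
essentially \cite[Proposition 5.1]{KB}. In that case the theorem makes the
hypotheses explicit and shows that no other choice of admissible inner product
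can enlarge the range. The passage from $E_\la$ to $E'$ is the intertwiner
method of Knop, Sahi and Cherednik, see \cite[\S5]{Sa}. Norm recursions of this
kind were used to decide positivity in \cite{Du} and, for rational Cherednik
algebras, in the appendix to \cite{ES}.

\section{Orthogonality relations in vector-valued form}
\label{vector}
In this section we assume \eqref{cond1} and \eqref{cond2}, and
$\lan\,.\,,\,.\,\ran$ is given by \eqref{ip}. Then $t_w>0$ for all $w\in W$.

Let $p_1,\ldots,p_n$ be the elementary symmetric polynomials in the
$z_i+z_i^{-1}$. We regard $\cA^W=\CC[p_1,\ldots,p_n]$ as the algebra of
polynomials on $\RR^n$. The $\cA^W$-module $\cA$ is free of rank $2^nn!$. Fix a
real basis $\{v_j\}$, for instance the products
\[
\prod_{i=1}^n z_i^{\epsilon_i}(z_i+z_i^{-1})^{m_i}\qquad
(\epsilon_i\in\{0,1\},\ 0\le m_i\le n-i).
\]
Then $f=\sum_jf_jv_j$ is identified with the vector-valued polynomial $(f_j)$.
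The Hecke symmetrizer
\[
\cS:=\Big(\sum_{w\in W}t_w\Big)^{-1}\sum_{w\in W}T_w
\]
is an $\cA^W$-linear projection onto $\cA^W$. It satisfies $\cS T_i=t_i\cS$ for
$i\ge1$, and $I\circ\cS=I$. Put
\begin{equation}
M_{jk}:=\cS(v_j\cdot\Omega^{-1}v_k).
\label{M}
\end{equation}
By \eqref{leibniz}, $M$ is a symmetric matrix of real polynomials on $\RR^n$.
It does not involve $q$, $c$ or $d$.

\begin{theorem}
\label{measure}
There is a probability measure $\mu$ on $\RR^n$ with compact support such that
$I(p)=\int p\,d\mu$ for $p\in\cA^W$. The matrix $M$ is positive semidefinite on
the support of $\mu$, and
\begin{equation}
\lan f,g\ran=\int_{\RR^n}\sum_{j,k}f_j\,\bar g_k\,M_{jk}\,d\mu.
\label{matrixip}
\end{equation}
Up to a constant factor, $M\,d\mu$ is the only positive matrix-valued measure
on $\RR^n$ with finite moments for which the $E_\la$ are orthogonal and have
nonzero norms.
\end{theorem}
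\begin{proof}
The space $\cA$ is the orthogonal sum of the two eigenspaces of $G_i$. So the
$G_i^{\pm1}$ are bounded. Hence $Z_1=R^{-1}U$, the operators
$Z_{i+1}=t^{-1}T_iZ_iT_i$, and their inverses are bounded. Thus multiplication
by $p_1,\ldots,p_n$ gives commuting bounded self-adjoint operators on the
completion of $\cA$. Let $\mu$ be their joint spectral measure for the vector 1.
Then $\int p\,d\mu=\lan p,1\ran=I(p)$, and \eqref{matrixip} follows from
\eqref{ip} and $I=I\circ\cS$.

For a constant vector $(\xi_j)$ and real $p\in\cA^W$, formula \eqref{matrixip}
gives $\int p^2\sum\xi_j\bar\xi_kM_{jk}\,d\mu\ge0$. By Weierstrass
approximation, $M$ is positive semidefinite on the support of $\mu$.

Any other measure as in the theorem defines an admissible inner product. By
Theorem \ref{main} it has, up to a constant factor, the same moments as
$M\,d\mu$. A positive measure with compact support is determined by its
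moments, and by polarization the same holds for matrix-valued measures.
\end{proof}

Conversely, outside the region \eqref{cond1}, \eqref{cond2} no positive
matrix-valued orthogonality measure exists, since it would define an admissible
inner product. The next identity factorizes $M$.

\begin{proposition}
\label{squares}
For $f,g\in\cA$,
\begin{equation}
\sum_{w\in W}\big(T_w(f\cdot T_{w_0}^{-1}g)\big)[z]
=\sum_{w\in W}t_w\,(T_w^{-1}f)[z]\,(T_w^{-1}g)[z^{-1}].
\label{identity}
\end{equation}
\end{proposition}
\begin{proof}
Each side is a bilinear map $\Xi$ with
\begin{equation}
\Xi(T_if,g)=\Xi(f,T_ig)\qquad(1\le i\le n).
\label{balanced}
\end{equation}
For the left-hand side this follows from \eqref{leibniz}. On the right-hand
side combine the terms $w$ and $s_iw$, where $s_iw>w$. Then it suffices to
observe that
\[
(1+t_i\,T_i^{-1}\otimes T_i^{-1})(T_i\otimes1)
=T_i\otimes1+1\otimes T_i+1-t_i
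=(1+t_i\,T_i^{-1}\otimes T_i^{-1})(1\otimes T_i).
\]

By \eqref{bruhat}, each side can be written uniquely as
$\sum_{w\in W}(T_wf)\,\xi_w(g)$ with linear maps $\xi_w\colon\cA\to K$. On both
sides $\xi_{w_0}(g)=w_0T_{w_0}^{-1}g$. For the right-hand side this holds
because $t_wT_w^{-1}$ equals $T_{w^{-1}}$ plus a combination of $T_v$ of
smaller length.

Now let $\Xi$ be the difference of the two sides, and suppose that $\Xi\ne0$.
Take $w$ of maximal length with $\xi_w\ne0$. Then $w\ne w_0$, so $ws_i>w$ for
some $i\ge1$. The coefficient of $T_{ws_i}f$ is $\xi_w(g)$ in $\Xi(T_if,g)$,
but it is 0 in $\Xi(f,T_ig)$. This contradicts \eqref{balanced}.
\end{proof}

Let $0<t\le1$ and $|a|,|b|,|c|,|d|<1$. In this range \eqref{cond2} follows from
\eqref{cond1}. Koornwinder's measure $\nu$ is the probability measure on
$\TT^n$ with density proportional to
\[
\left|\prod_{i}\frac{(z_i^2;q)_\infty}{(az_i,bz_i,cz_i,dz_i;q)_\infty}
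\prod_{i<j}\frac{(z_iz_j,z_i/z_j;q)_\infty}{(tz_iz_j,tz_i/z_j;q)_\infty}
\right|^2.
\]
The operator $L$ on $\cA^W$ is self-adjoint with respect to $\nu$, see
\cite{Ko}.

\begin{theorem}
\label{torus}
Assume \eqref{cond1}, $t\le1$ and $|a|,|b|,|c|,|d|<1$. Then the inner product
for which the $E_\la$ are orthogonal is
\begin{equation}
\lan f,g\ran=\frac1{\sum_{w\in W}t_w^{-1}}\,\sum_{w\in W}t_w
\int_{\TT^n}(T_w^{-1}f)[z]\;\overline{(T_w^{-1}g)[z]}\;d\nu(z).
\label{average}
\end{equation}
\end{theorem}
\begin{proof}
The diagonal entries of the triangular operator $L$ are
\[
\sum_{i=1}^n t^{i-1}(q^{-\la_i}-1)(1-\si q^{\la_i-1}t^{2n-2i}),
\]
where $\la$ runs through the partitions. They are positive for $\la\ne0$, so
$\cA^W=\CC\oplus L\cA^W$. Both $I$ and integration against $\nu$ vanish on
$L\cA^W$ and take the value 1 at 1. Hence they agree on $\cA^W$, and
$\lan f,g\ran=\int\cS(f\cdot\Omega^{-1}\bar g)\,d\nu$. Now use \eqref{identity}
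and $t_{w_0}^{-1}\sum_wt_w=\sum_wt_w^{-1}$.
\end{proof}

For $n=1$ and the basis $1,v$ of section \ref{rankone} we get
$M=\mathrm{diag}(1,-ab\,v[z]v[z^{-1}])$, so that we recover \eqref{KBform} and
\eqref{twosquares}. Formula \eqref{identity} was suggested by the classical
unitarity of the principal series of an affine Hecke algebra \cite{Mat}, of
which it is a polynomial version.

For $q=1$ a single positive weight on the torus suffices, see \cite{Op}. We
show that this fails for $q<1$, unless $T_1,\ldots,T_n$ are plain reflections.

\begin{proposition}
\label{scalar}
The inner product \eqref{ip} is the $L^2$ inner product of a positive scalar
measure on $\TT^n$ if and only if $t=1$ and $\{a,b\}=\{1,-1\}$.
\end{proposition}
\begin{proof}
By the spectral theorem such a measure exists precisely when all $Z_i$ are
unitary. Since $R$ and $U$ are self-adjoint, $Z_1=R^{-1}U$ is unitary precisely
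when $U^2=R^2$. Suppose that this holds. Then $U^21=-(a+b)U1-ab$ is constant,
while $U1$ is not. So $a+b=0$ and $R^2=-ab$. But $R$ has the eigenvalue
$-abt^{n-1}$ on 1 and the eigenvalue $-t^{n-1}$ on $\prod_iv[z_i]$. Hence
$ab=-1$ and $t=1$. Conversely, for these parameters $T_i=s_i$ ($i\ge1$) and
$U^2=R^2=1$, so all $Z_i$ are unitary.
\end{proof}

\section{From nonsymmetric Koornwinder to nonsymmetric Macdonald}
Finally we turn to the remaining families of \cite{Mac}. Let $\Sigma$ be a
reduced irreducible root system with Weyl group $W$, simple roots
$\al_1,\ldots,\al_n$, root lattice $Q$ and weight lattice $P$. The Euclidean
inner product is written with a dot. Let $\theta=\sum m_i\al_i$ be the highest
short root, where all roots count as short if there is only one length. Put
either $\al':=\al^\vee$ for all $\al$, or $\al':=\al$ for all $\al$. Let $Q'$
be the lattice spanned by the $\al'$, and let $\varphi'$ be the highest short
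root among the $\al'$.

The parameters are arbitrary nonzero complex numbers $t_\al$, constant on
$W$-orbits. Write
\[
q_\al:=q^{\al\cdot\al'/2},\qquad t_\al=q_\al^{k_\al},\qquad
\rho:=\tfrac12\sum_{\al>0}k_\al\,\al,
\]
with $k_\al\in\CC$ constant on $W$-orbits. On $\cA:=\CC[P]$ define
$\tau_\mu z^\la:=q^{\la\cdot\mu}z^\la$ ($\mu\in Q'$) and
$s_0:=s_\varphi\tau_{\varphi'}$. Define $T_i$ by \eqref{Ti}, with
$t_0:=t_\varphi$, $t_i:=t_{\al_i}$ and
\[
\phi_0:=\frac{1-t_0q_\varphi z^{-\varphi}}{1-q_\varphi z^{-\varphi}},\qquad
\phi_i:=\frac{1-t_iz^{\al_i}}{1-z^{\al_i}}\quad(1\le i\le n).
\]
Put $Y^\mu:=q^{-\rho\cdot\mu}T_{\tau_\mu}$ for dominant $\mu\in Q'$, and extend
this multiplicatively to $Q'$. Let $\varsigma z^\la:=z^{-w_0\la}$. In
\cite{Mac} the translations have the opposite sign. This amounts to conjugating
the $Y^\mu$ by $\varsigma T_{w_0}$. In our convention the facts which we need
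from \cite[Chapters 2--5]{Mac} are as follows.

Formulas \eqref{bruhat} and \eqref{length} hold, with $\tau=\tau_\mu$ for
regular dominant $\mu$. The $Y^\mu$ are triangular for the order $\prec$ formed
from the dominance order on $P$. The diagonal entries are
$y(\la)^\mu=q^{\eta(\la)\cdot\mu}$, where $\eta(\la):=\la+w_\la\rho$ and
$w_\la$ is the shortest element with $\la=w_\la\la^+$. Let
$\ts_0\la:=s_\theta\la-\theta$ and $\ts_i:=s_i$ ($i\ge1$). For every step we
have $\eta(\ts_i\la)=\ts_i\eta(\la)$. With
\[
G_0:=t_1^{m_1}\cdots t_n^{m_n}\,(T_{s_\theta}Z^\theta)^{-1},\qquad
G_i:=T_i\quad(i\ge1),
\]
formulas \eqref{cross}, \eqref{ABC} and \eqref{steps} hold, where now the
middle row of \eqref{table} applies to every $i$, with $(g_i^+,g_i^-)=(t,-1)$
and
\[
(t,x)=(t_\theta,\,q_\theta^{-1}y^{-\theta'})\quad(i=0),\qquad
(t,x)=(t_i,\,y^{\al_i'})\quad(i\ge1).
\]
For $i=0$, relation \eqref{cross} comes from Cherednik's duality theorem. For
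generic parameters the span of the $E_\la$ with $\la\ne0$ is stable under the
$T_i$ and $\varsigma$. Lastly, for regular dominant $\mu\in Q'$ the operator
$\sum_{w}Y^{w\mu}$ acts on $\cA^W$ as a $q$-difference operator $L_\mu$. Its
shifts lie in the convex hull of $W\mu$, and the coefficient of $\tau_\mu$ is a
nonzero multiple of
\[
\Phi_\mu:=\prod_{\al>0}
\frac{(t_\al z^\al;q_\al)_{\mu\cdot\al'^\vee}}
{(z^\al;q_\al)_{\mu\cdot\al'^\vee}}\,.
\]

In condition (i) of admissibility we now replace $\bar p$ by
$p^*:=\varsigma\bar p$, which is the complex conjugate of $p$ on the compact
torus. Condition (ii) refers to the $Y^\mu$.

\begin{theorem}
\label{reduced}
There is an admissible inner product on $\CC[P]$ if and only if
$t_\al=q_\al^{k_\al}$ with real $k_\al$ satisfying
\begin{equation}
1+\rho\cdot\al^\vee>|k_\al|\qquad\mbox{for all $\al>0$}.
\label{cond3}
\end{equation}
In that case the $y(\la)$ are distinct, and up to a positive factor the inner
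product is $I(f\cdot\Omega^{-1}\varsigma\bar g)$, with $I$ invariant and
$I(1)=1$. Theorem \ref{measure} holds with the hermitian matrix
$M_{jk}=\cS(v_j\cdot\Omega^{-1}\varsigma v_k)$. If all $k_\al\ge0$, then
\eqref{average} holds, where $\nu$ has density proportional to
$\prod_{\al\in\Sigma}(z^\al;q_\al)_\infty/(t_\al z^\al;q_\al)_\infty$.
\end{theorem}
\begin{proof}
We follow sections \ref{forms}--\ref{vector} and give the arguments which
change.

\smallskip\noindent{\em The form.}
Lemma \ref{functional} holds, with the same proof, if we also require
$I\circ\varsigma=I$. Then $(f,g):=I(f\cdot\Omega^{-1}\varsigma g)$ is
symmetric, and transposes are given by
$\varsigma\Omega A'\Omega^{-1}\varsigma$. Conjugation by $\Omega$ and
conjugation by $\varsigma$ permute $T_1,\ldots,T_n$ in the same way, so these
operators are symmetric. For dominant $\mu$ we have
$T_{w_0}T_{\tau_{-\mu}}=T_{\tau_{-w_0\mu}}T_{w_0}$, since lengths add on both
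sides. So $Y^\mu$ is symmetric. Also $T_{w_0}=T_{s_\theta}T_{w'}$, where $w'$
is the longest element fixing $\theta$, and $T_{w'}$ commutes with $Z^\theta$.
Hence $T_{s_\theta}Z^\theta$ is symmetric, as in Lemma \ref{symmetric}. The
transpose of $p\in\cA^W$ is $\varsigma p$.

\smallskip\noindent{\em Reality and uniqueness.}
Suppose that there is an admissible inner product. The map $p\mapsto p^*$ is
antiunitary on $\cA^W$, and it conjugates $L_{-w_0\mu}$ into $\bar L_\mu$. As in
Proposition \ref{rigid}, $L_\mu$ and $\bar L_\mu$ are therefore normal and
triangular, so they commute. The coefficients of $\tau_{2\mu}$ show that
$\bar\Phi_\mu/\Phi_\mu$ is $\tau_\mu$-invariant. It is a power series in the
$z^{\al_i}$ with constant term 1, so it equals 1. The coefficient of
$z^{\al_i}$ in $\Phi_\mu$ is a positive multiple of $1-t_i$. Hence all $t_\al$
are real. The argument with the operator $D$ now applies without change. It
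shows that the inner product is a multiple of $(f,\bar g)$.

\smallskip\noindent{\em The values at the steps.}
By the formula for $\eta(\la)$, at each step we have
\begin{equation}
t=t_\al,\qquad x^{\pm1}=q_\al^{m+\rho\cdot\al^\vee}
\label{values2}
\end{equation}
for some root $\al>0$ and integer $m\ge1$. Every pair $(\al,m)$ occurs. Indeed,
take a chain of steps from 0 to a dominant $\la\in Q$. The product of its
reflections sends 0 to $\la$, and $\rho$ to $\la+\rho$ for all $k$. So it is
the translation by $\la$. The corresponding gallery runs from the alcove
$\{\eta:-1<\eta\cdot\al^\vee<0\ (\al>0)\}$ to its translate by $-\la$. It
crosses every hyperplane $\eta\cdot\al^\vee=-m$ with
$1\le m\le\la\cdot\al^\vee$, and \eqref{values2} holds at that crossing.

\smallskip\noindent{\em Necessity.}
The proof of \eqref{alt} carries over. For $i=0$ we take $\la\cdot\theta\ge0$
and use $\|\la+\theta\|>\|\la\|$. Large $m$ in \eqref{values2} gives $t_\al>0$,
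so we can take $k_\al$ real. For a positive coroot $\be=\al^\vee$ put
$k_\be:=k_\al$ and $h_\be:=1+\rho\cdot\be$. Then \eqref{alt} becomes
\begin{equation}
|h_\be+m|>|k_\be|\quad\mbox{or}\quad h_\be+m=k_\be=0\qquad(m=0,1,2,\ldots).
\label{alt2}
\end{equation}
So \eqref{cond3} will follow if all $h_\be>0$. We prove this by induction on the
height of $\be$.

If $\be$ is simple, then $h_\be=1+k_\be$, and \eqref{alt2} gives
$k_\be>-\frac12$. Otherwise choose a simple coroot $\ga$ with $\be\cdot\ga>0$.
Then $\de:=\be-\ga$ is a positive coroot, $h_\be=h_\de+k_\ga$, and
$h_\de>|k_\de|$ by induction. There are three cases.
\begin{itemize}
\item If $\|\ga\|\le\|\be\|$, then $\de=-s_\be\ga$. So $k_\de=k_\ga$ and
$h_\be>0$.
\item If $\|\ga\|^2=2\|\be\|^2$, then $\be+\de=s_\de\ga$ is a positive coroot,
and $h_{\be+\de}+1=h_\be+h_\de$. By \eqref{alt2}, either $k_\ga=0$ or
$|h_\be+h_\de|>|k_\ga|=|h_\be-h_\de|$. In both cases $h_\be$ has the sign of
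$h_\de$.
\item If $\|\ga\|^2=3\|\be\|^2$, then we are in type $G_2$ and $\de$ is simple.
So $h_\be=1+k_\de+k_\ga>0$.
\end{itemize}

\noindent{\em Sufficiency.}
By \eqref{values2}, condition \eqref{cond3} implies \eqref{pos}. Every weight
is joined by steps to a weight $\omega$ which is either 0 or antidominant
minuscule. Such an $\omega$ is a vertex of the alcove, so it is the only common
fixed point of the $\ts_i$ which fix it. As before, this shows that the
$y(\la)$ are distinct. The norm recursion then reduces positivity to
$(E_\omega,E_\omega)>0$, where $E_\omega=z^\omega$.

For $i\ge1$ we have $T_iz^\la=z^{s_i\la}$ if $\la\cdot\al_i^\vee=1$, and
$T_iz^\la=t_iz^\la$ if $\la\cdot\al_i^\vee=0$. Hence $\Omega z^{-\omega}$ is a
positive multiple of $z^{-w_0\omega}=\varsigma z^\omega$. So
$z^\omega\cdot\Omega^{-1}\varsigma z^\omega$ is a positive constant, and
$(E_\omega,E_\omega)>0$.

\smallskip\noindent{\em The measure.}
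The module $\cA$ has a basis $\{v_j\}$ of monomials over $\cA^W$ \cite{Ste}.
The algebra $\cA^W$ is a polynomial algebra in $n$ elements $p_j=p_j^*$, chosen
among the real and imaginary parts of the fundamental orbit sums. The $Z^\la$
with $\la\in Q$ belong to the affine Hecke algebra generated by the $G_i$, so
they are bounded. An orbit sum $p$ is then bounded too, because
$p^*p\in\CC[Q]$. The rest of the proof of Theorem \ref{measure} is unchanged.
So is the proof of Proposition \ref{squares}, with $g$ replaced by
$\varsigma g$ on the left-hand side and with
$\xi_{w_0}(g)=(T_{w_0}^{-1}g)[z^{-1}]$.

If all $k_\al\ge0$, then both $I$ and integration against $\nu$ annihilate the
nonconstant symmetric Macdonald polynomials, since these are orthogonal to 1
for $\nu$ and lie in the span of the $E_\la$ with $\la\ne0$
\cite[Chapter 5]{Mac}. So the two functionals agree on $\cA^W$, and
\eqref{average} follows.
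\end{proof}

If all $k_\al$ equal $k$, then \eqref{cond3} reads $k>-1/h$, where $h$ is the
Coxeter number. The positivity of Cherednik's form in this range follows from
his norm formulas (compare \cite{Ch}, \cite{CH}), and we do not claim it as
new. In type $A$ it is also the range found by Dunkl \cite{Du} for his form.
What Theorem \ref{reduced} adds is the exact region for unequal parameters, the
exclusion of all other admissible inner products, and the positive
matrix-valued measure.

\end{document}
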